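# A short proof of the strong invariance principle with rates for toral automorphisms and non-adapted sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Dedecker–Merlevède–Pène strong invariance principle with rates for ergodic automorphisms of the torus, and of their general theorem for non-adapted stationary sequences. In both theorems one hypothesis is weakened. The Lind–Le Borgne partitions are replaced by a filtration obtained by observing a point of the torus through independent noise. For this filtration, conditional expectations are explicit Fourier multipliers.

## 1. Results

Throughout, $2<p\le4$, $q=p/(p-1)$ and $r=p/2\in(1,2]$. For a centered stationary sequence $(X_j)$, put
$$S_n=X_1+\dots+X_n,\qquad \sigma^2=\sum_{k\in\mathbb Z}E(X_0X_k).$$
We construct i.i.d. $N(0,\sigma^2)$ variables $Z_i$, on an enlarged probability space, such that
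$$\max_{k\le n}\Big|S_k-\sum_{i=1}^kZ_i\Big|=o\big(n^{1/p}(\log n)^{(t+1)/2}\big)\quad\text{a.s.}\tag{1}$$
The notation $\ll$ hides constants that depend on the fixed data but not on running indices. For vectors, $|k|=\max_i|k_i|$.

**Theorem 1.** Let $A\in GL_d(\mathbb Z)$ have no root of unity as an eigenvalue; equivalently, let $A$ act ergodically on $\mathbb T^d$. Let $f:\mathbb T^d\to\mathbb R$ be centered. Suppose that for some $\theta>1$, some $\beta>3-4/p$ and all integers $b\ge2$,
$$\sum_{|k|\ge b}|\hat f(k)|^q\ll(\log b)^{-\theta},\qquad \sum_{|k|\ge b}|\hat f(k)|^2\ll(\log b)^{-\beta}.\tag{2}$$
Let $X_j=f(A^jx)$, with $x$ uniform on $\mathbb T^d$. Then the series $\sigma^2$ converges absolutely, and there is one sequence $(Z_i)$ satisfying (1) for every $t>2/p$.

For the general theorem, let $T$ be an invertible bimeasurable map preserving the probability on a space $\Omega$. Let $\mathcal F_j=T^{-j}\mathcal F_0$ be an increasing filtration, and write $E_j=E(\,\cdot\mid\mathcal F_j)$. Let $X_0\in L^p$ be centered, not necessarily $\mathcal F_0$-measurable, and let $X_j=X_0\circ T^j$. For $s\in\{2,p\}$ and $n\ge0$, put
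$$a_s(n)=\|E_{-n}X_0\|_s+\|X_0-E_nX_0\|_s .$$
Given $t>2/p$, put $\gamma=(t-1)r$, and call a nonnegative sequence $(v_n)$ *admissible* if
$$\sum_{n\ge2}\frac{v_n^r}{n^2(\log n)^\gamma}<\infty .$$
Let $\Lambda_n=1$ if $p<4$, and $\Lambda_n=\log n$ if $p=4$.

**Theorem 2.** Let $t>2/p$, and suppose that:

- **(H1)** $a_p(n)\ll n^{-\alpha}$ for some $\alpha>1-1/p$;
- **(H2)** $n^{3/2}\Lambda_na_2(n)$ is admissible;
- **(H3)** $W_n=\|E_{-mn}(S_n^2)-E(S_n^2)\|_r$ is admissible for some integer $m\ge1$.

Then the series $\sigma^2$ converges absolutely, $E(S_n^2)/n\to\sigma^2$, and there is a sequence $(Z_i)$ satisfying (1).

### Previous results

Le Borgne [11] proved the strong invariance principle for ergodic toral automorphisms using the partitions of Lind [12]. The best results known to me under Fourier conditions of type (2) are due to Dedecker, Merlevède and Pène.

- Theorem 2.1 of [3] is Theorem 1 under the stronger assumption $\theta>(p^2-2)/(p(p-1))$.
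- The sequel [4] allows $\theta>1$, but requires the second sum in (2) to decay like a power of $b$. It obtains (1) with $t=1$.

Theorem 1 contains both results.

Theorems 3.1 ($p<4$) and 3.2 ($p=4$) of [3], which follow the adapted case [2], are Theorem 2 with (H1) replaced by
$$\sum_{k\ge2}k^{p-1-2/p}(\log k)^{-\gamma}a_p(k)^p<\infty .$$
This condition implies (H1). Indeed, $a_p(n)\le2a_p(k)$ for $k\le n$, so the terms with $n/2\le k\le n$ give $a_p(n)\ll n^{-1+2/p^2}(\log n)^{\gamma/p}$, and $2/p^2<1/p$. Thus all three theorems of [3] are recovered at full strength.

### What is new

The rate (1) is the same as in [3]. The contributions are the weaker hypotheses and the following simplifications.

1. **No partitions.** Both [3] and [4] import the Lind–Le Borgne construction, with its estimates on the shape and volume of the leaves and on averages of characters over them. Our filtration is defined by one formula. The conditional expectations of low-frequency characters vanish exactly, and there are no exceptional sets.
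2. **One approximation lemma.** For $\alpha<1$, Lemma 3 approximates $S_n$ by a martingale with $L^p$ error $n^{1-\alpha}$. The estimates of [1, 3] give $n^{(1-\alpha)p/2}$. The better exponent removes all borderline summations from the $L^p$ estimate of the remainder.
3. **Almost no cross-term analysis.** The longest step of [3] estimates the conditional covariance of $S_n$ and the remainder. Our proof of Theorem 1 does not need this step. For Theorem 2 it reduces to one orthogonality identity and Lemma 3, for all $p$ at once.

Theorem 1 is proved in §§2–4. Theorem 2 uses §§2, 3 and 5.

Several ideas are borrowed, and are proved here in the form needed. The martingale is that of Gordin and Heyde [5, 8]. The case $n=1$ of Lemma 3 appears in [2, 3]. The dyadic induction in §3 adapts [13, 14], and the use of the Skorokhod embedding goes back to Strassen. Lemma 6 is a form of Katznelson's lemma [10]. Exponential Fourier truncation, conditional Cauchy–Schwarz, a boundary layer and subadditivity are all used in [3]. Noise with compactly supported characteristic function is a classical smoothing device, but I have not seen it used to build the filtration.

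### Classical tools

Besides the Hausdorff–Young inequality, we use the following textbook results.

**Burkholder's inequalities** [6, Chapter 2]. For martingale differences $\zeta_i$, $s\ge2$ and $1<r\le2$, they give
$$\sum_{i=1}^N\|\zeta_i\|_s\le N^{1-1/s}\Big(\sum_{i=1}^N\|\zeta_i\|_s^s\Big)^{1/s}\ll N^{1-1/s}\Big\|\sum_{i=1}^N\zeta_i\Big\|_s,\tag{3}$$
$$\Big\|\max_{k\le N}\Big|\sum_{i=1}^k\zeta_i\Big|\Big\|_r\ll N^{1/r}\max_i\|\zeta_i\|_r.\tag{4}$$
Inequality (4) also holds if $(\zeta_i)$ is adapted to a filtration $(\mathcal G_i)$ and $E(\zeta_i\mid\mathcal G_{i-m})=0$ for a fixed *gap* $m$. To see this, split the indices into residue classes modulo $m$.

**Skorokhod embedding** [6, Theorem A.1]. Let $M_n=D_1+\dots+D_n$ be a centered martingale in $L^p(\Omega)$. There are a Brownian motion $B$ and random times $0=\tau_0\le\tau_1\le\cdots$ such that:

- $M_n=B(\tau_n)$;
- the variables $\tau_n-\tau_{n-1}-D_n^2$ are martingale differences;
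- $\|\tau_n-\tau_{n-1}\|_r\ll\|D_n\|_p^2$.

By the transfer theorem [9, Theorem 6.10], $B$ and $(\tau_n)$ can be realized on $\Omega\times[0,1]$.

**Kronecker's theorem.** A nonzero algebraic integer whose conjugates all lie in the closed unit disc is a root of unity.

**Hardy's inequality** [7, Theorem 346], used only for Theorem 2. For $\lambda>1$ and $u_j\ge0$,
$$\sum_{J\ge1}J^{-\lambda}\Big(\sum_{j=1}^Ju_j\Big)^r\ll\sum_{j\ge1}j^{r-\lambda}u_j^r .$$

## 2. Martingale approximation

In §§2–3 we work in the general stationary setting and assume only (H1). Decreasing $\alpha$ if necessary, write $\alpha=1-1/p+\varepsilon$ with $0<\varepsilon<1/p$. Put
$$\Pi_n=E_n-E_0,\qquad P_i=E_i-E_{i-1}.$$
Since conditional expectations are contractions, $a_s(l)\le2a_s(k)$ for $l\ge k$. For the same reason,
$$\|(E_i-E_j)X_0\|_s\le2a_s(k)\qquad\text{if } i,j\ge k\ \text{ or }\ i,j\le-k.\tag{5}$$

**Lemma 3.** For $s\in\{2,p\}$ and integers $n\ge1$ and $0\le u\le n$,
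$$\sum_{j\notin(-u,\,n+u]}\|\Pi_nX_j\|_s\ll\sum_{k\ge u}\Big(\frac n{n+k}\Big)^{1/s}a_s(k).$$

*Proof.* By stationarity, the left side is $\sum_{k\ge u}\delta_k$, where
$$\delta_k=\|(E_{k+n}-E_k)X_0\|_s+\|(E_{-k-1}-E_{-k-1-n})X_0\|_s.$$
By (5), $\delta_k\le4a_s(k)$. This handles the terms with $k<2n$.

Let $L\in\{2n,4n,8n,\dots\}$, and let $k$ run through one residue class modulo $n$ in $[L,2L)$. The variables $(E_{k+n}-E_k)X_0$ are then $L/n$ martingale differences. Their sum telescopes, so it has norm at most $2a_s(L)$ by (5). The same holds for the second term of $\delta_k$, read in reverse order. Applying (3) to each of the $n$ classes gives
$$\sum_{L\le k<2L}\delta_k\ll n\Big(\frac Ln\Big)^{1-1/s}a_s(L)\ll\sum_{L/2\le k<L}\Big(\frac n{n+k}\Big)^{1/s}a_s(k).$$
Now sum over $L$. ∎

For $s=p$ and $u=0$, the bound in Lemma 3 is $O(n^{1/p-\varepsilon})$. In particular $\sum_j\|P_1X_j\|_p<\infty$. We can therefore define stationary martingale differences $D_i\in L^p$, their sums, and the remainder by
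$$D_i=\sum_{j\in\mathbb Z}P_iX_j,\qquad M_n=\sum_{i=1}^nD_i=\sum_{j\in\mathbb Z}\Pi_nX_j,\qquad R_n=S_n-M_n .$$

**Corollary 4.** We have
$$\|R_n\|_p\ll n^{1/p-\varepsilon},\qquad R_n=o\big(n^{1/p}(\log n)^{1/2}\big)\ \text{ a.s.}\tag{6}$$
Moreover, the series $\sigma^2$ converges absolutely, and $\sigma^2=\lim E(S_n^2)/n=E(D_1^2)$.

*Proof.* Write
$$R_n=\sum_{j=1}^n(X_j-\Pi_nX_j)-\sum_{j\notin(0,n]}\Pi_nX_j .$$
The $j$th term of the first sum has norm at most $a_p(n-j)+a_p(j)$. Lemma 3 bounds the second sum. This gives the first part of (6).

For $n\le2^J$, the interval $(0,n]$ is a disjoint union of dyadic subintervals of $(0,2^J]$ of distinct lengths. There are $2^{J-j}$ dyadic subintervals of length $2^j$, and $(R_n)$ has stationary increments. Hence
$$\Big\|\max_{n\le2^J}|R_n|\Big\|_p\le\sum_{j=0}^J2^{(J-j)/p}\|R_{2^j}\|_p\ll2^{J/p}.$$
Since $\sum_JJ^{-p/2}<\infty$, Markov's inequality and Borel–Cantelli give the second part of (6).

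Finally, $a_2(n)\to0$ implies $X_k=\sum_iP_iX_k$ in $L^2$. By orthogonality,
$$\sum_k|E(X_0X_k)|\le\sum_{i,k}\|P_iX_0\|_2\|P_iX_k\|_2=\Big(\sum_j\|P_1X_j\|_2\Big)^2<\infty .$$
Thus $E(S_n^2)/n\to\sigma^2$. This limit equals $E(D_1^2)$ because $\|R_n\|_2=o(\sqrt n)$. ∎

## 3. Coupling with Brownian motion

For a fixed integer $m\ge1$, put
$$V_n=\|E_{-mn}(M_n^2)-n\sigma^2\|_r,\qquad \Sigma_J=\sum_{j=1}^J2^{-j/r}V_{2^j}.$$
Take the Skorokhod embedding $M_n=B(\tau_n)$ and set $Z_i=B(i\sigma^2)-B((i-1)\sigma^2)$. This construction does not depend on $t$, and it allows $\sigma=0$.

**Proposition 5.** If $t>2/p$ and $\sum_{J\ge1}J^{-tr}\Sigma_J^r<\infty$, then (1) holds.

*Proof.* Let $H_n=\sum_{i=1}^n(D_i^2-\sigma^2)$. By the martingale property, $V_n=\|E_{-mn}H_n\|_r$. We first show that
$$\Big\|\max_{n\le2^J}|H_n|\Big\|_r\ll2^{J/r}(1+\Sigma_J).\tag{7}$$
For $0\le j\le J$ and $i\ge0$, put
$$Y_{j,i}=E_{(i-m)2^j}\big(H_{(i+1)2^j}-H_{i2^j}\big),\qquad Y_j^*=\max_{k\le2^{J-j}}\Big|\sum_{0\le i<k}Y_{j,i}\Big|.$$
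Then $\|Y_{j,i}\|_r=V_{2^j}$ and $\|Y_J^*\|_r=V_{2^J}$.

Fix $j<J$. We have $Y_{j+1,i}=E_{(i-m)2^{j+1}}(Y_{j,2i}+Y_{j,2i+1})$. Therefore
$$\zeta_i=Y_{j,2i}+Y_{j,2i+1}-Y_{j+1,i}$$
is $\mathcal F_{i2^{j+1}}$-measurable, with $E_{(i-m)2^{j+1}}\zeta_i=0$ and $\|\zeta_i\|_r\le4V_{2^j}$. Grouping terms in pairs gives
$$Y_j^*\le Y_{j+1}^*+\max_{k\le2^{J-j-1}}\Big|\sum_{0\le i<k}\zeta_i\Big|+\max_{0\le i<2^{J-j}}|Y_{j,i}|.$$
By (4) with gap $m$,
$$\|Y_j^*\|_r\le\|Y_{j+1}^*\|_r+O\big(2^{(J-j)/r}V_{2^j}\big).$$
Summing over $j$ gives $\|Y_0^*\|_r\ll2^{J/r}(1+\Sigma_J)$. To obtain (7), apply (4) with gap $m+1$ to the variables $D_{i+1}^2-\sigma^2-Y_{0,i}$.

Next, $\tau_n-n\sigma^2-H_n$ is a martingale whose differences are bounded in $L^r$. By (4), the bound (7) also holds for $\tau_n-n\sigma^2$. Since $tr>1$,
$$E\sum_{J\ge1}\Big(2^{-J/r}J^{-t}\max_{n\le2^J}|\tau_n-n\sigma^2|\Big)^r\ll\sum_{J\ge1}J^{-tr}(1+\Sigma_J)^r<\infty .$$
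Hence $\tau_n-n\sigma^2=o(\psi_n)$ a.s., where $\psi_n=n^{2/p}(\log n)^t$.

For each $\delta>0$, the reflection principle gives
$$\Pr\Big(\sup_{v\ge0,\ |v-n\sigma^2|\le\delta\psi_n}|B(v)-B(n\sigma^2)|>2\sqrt{\delta\psi_n\log n}\Big)\le4n^{-2}.$$
Apply Borel–Cantelli, and let $\delta\to0$ along a sequence. We get $M_n-B(n\sigma^2)=o(\sqrt{\psi_n\log n})$ a.s. By (6), the same holds with $S_n$ in place of $M_n$. Since $\sqrt{\psi_n\log n}$ increases to infinity, (1) follows. ∎

## 4. The torus: proof of Theorem 1

### Expanding directions

Let $Q(z)=\prod_{|\lambda|\le1}(z-\lambda)$, where $\lambda$ runs over the eigenvalues of $A$ with algebraic multiplicity. Put $U=Q(A)$. This is a real matrix commuting with $A$.

**Lemma 6.** There are $\rho\in(0,1)$ and $h\ge1$ such that, for $n\ge0$ and $k\in\mathbb Z^d\setminus\{0\}$,
$$\|A^{-n}U\|\ll\rho^n,\qquad |(A^nU)^{\top}k|\gg\rho^{-n}|k|^{-h}.$$

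*Proof.* By Cayley–Hamilton, all eigenvalues of $A$ on the range of $U$ have modulus greater than $1$. The same holds for $A^\top$ on the range of $U^\top$. This gives the first bound, and also $|(A^nU)^\top k|\gg\rho^{-n}|U^\top k|$. It remains to bound $|U^\top k|$ from below.

Suppose $U^\top k=0$. The monic polynomial $Q_k$ of least degree with $Q_k(A^\top)k=0$ is nonconstant, has rational coefficients, and divides $Q$. Its roots are therefore nonzero algebraic integers whose conjugates all lie in the closed unit disc. By Kronecker's theorem they are roots of unity, contrary to the hypothesis on $A$.

So $U^\top k$ has a nonzero coordinate $z$. It is an algebraic integer in the splitting field of the characteristic polynomial of $A$. Let $h$ be the degree of this field. The $h$ Galois images of $z$ are each $O(|k|)$, and their product is a nonzero integer. Hence $|z|\gg|k|^{-h}$. ∎

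### The filtration

Choose $\chi\in C_c^\infty(\mathbb R^d)$ with $\int|\chi|^2=1$. Let $(\xi_j)_{j\in\mathbb Z}$ be i.i.d. vectors with density $|\hat\chi|^2$, independent of $x$. They have moments of all orders. Their characteristic function
$$\varphi(w)=Ee^{-2\pi i\langle w,\xi_0\rangle}$$
is an autocorrelation of $\chi$, so it has compact support.

We work on $\Omega=\mathbb T^d\times(\mathbb R^d)^{\mathbb Z}$, with the measure-preserving map $T(x,(\xi_j))=(Ax,(\xi_{j+1}))$. Then $X_j=X_0\circ T^j$. For $n\in\mathbb Z$, define
$$\eta_n=\sum_{j\ge n}A^{-j}U\xi_j,\qquad x_n=x+\eta_n\pmod{\mathbb Z^d},\qquad \mathcal F_n=\sigma\big(x_n,\ (\xi_j)_{j<n}\big),$$
and put $x_\infty=x$. By Lemma 6, the series converges a.s. and in $L^p$, and $\|\eta_n\|_p\ll\rho^n$ for $n\ge0$.

The identity $x_n=x_{n+1}+A^{-n}U\xi_n$ shows that $\mathcal F_n\subset\mathcal F_{n+1}$. The identity $x_n\circ T=Ax_{n+1}$ shows that $T^{-1}\mathcal F_n=\mathcal F_{n+1}$. So $(\mathcal F_n)$ is an increasing stationary filtration.

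Given the whole sequence $(\xi_j)$, the point $x_n$ is uniform. It is therefore independent of that sequence, and so $(\xi_j)_{j\ge n}$ is independent of $\mathcal F_n$. For $n\le l\le\infty$ we have $x_l=x_n-\sum_{n\le j<l}A^{-j}U\xi_j$. With $e_k(y)=e^{2\pi i\langle k,y\rangle}$, it follows that
$$E_n\,e_k(x_l)=e_k(x_n)\prod_{n\le j<l}\varphi\big((A^{-j}U)^\top k\big).\tag{8}$$

Fix $c>0$ with $\rho\,e^{c\max(h,d+1)}<1$. By Lemma 6, $\varphi((A^nU)^\top k)=0$ whenever $n$ is large and $0<|k|\le e^{cn}$. Define the degree of a trigonometric polynomial as the largest $|k|$ among its frequencies. Then (8) gives, for all large $n$,
$$E_{-n}\,g(x_l)=\int_{\mathbb T^d}g\qquad\text{whenever }\deg g\le e^{cn}\text{ and }0\le l\le\infty.\tag{9}$$

### Verification of (H1)

Let $f_n=\sum_{|k|\le e^{cn}}\hat f(k)e_k$, which is real and centered. Put
$$\alpha_p=\theta/q>1-1/p,\qquad \alpha_2=\beta/2>3/2-2/p>1/2 .$$
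By (2), Hausdorff–Young and Parseval, $f\in L^p$ and $\|f-f_n\|_s\ll n^{-\alpha_s}$ for $s\in\{2,p\}$.

By (9), $E_{-n}f_n(x)=0$ for large $n$. Also, $f_n(x_n)$ is $\mathcal F_n$-measurable, and $f_n$ has Lipschitz constant $O(e^{c(d+1)n})$. Hence
$$\|f_n(x)-E_nf_n(x)\|_p\le2\|f_n(x)-f_n(x_n)\|_p\ll e^{c(d+1)n}\rho^n,$$
which is exponentially small. Therefore
$$a_s(n)\ll n^{-\alpha_s}\qquad(s\in\{2,p\}).\tag{10}$$
In particular (H1) holds, and §§2–3 apply.

### The conditional variance

Fix a large $n$ and write
$$G=\sum_{-n<j\le2n}f_n(A^jx),\qquad \widetilde M=\Pi_nG,\qquad \Delta=M_n-\widetilde M.$$
By Lemma 3 with $u=n$, together with (10) and $\alpha_s>1-1/s$,
$$\|\Delta\|_s\le6n\|f-f_n\|_s+\sum_{j\notin(-n,2n]}\|\Pi_nX_j\|_s\ll n^{1-\alpha_s}.$$

The variable $G$ is a trigonometric polynomial in $x$ of degree at most $e^{Cn}$, with $C$ independent of $n$. By (8), $(E_nG)^2$ and $(E_0G)^2$ are trigonometric polynomials of degree at most $2e^{Cn}$, in $x_n$ and $x_0$ respectively. Choose the integer $m$ with $cm\ge C+1$. By (9),
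$$E_{-mn}(\widetilde M^2)=E_{-mn}\big[(E_nG)^2-(E_0G)^2\big]$$
is constant, and hence equal to $\|\widetilde M\|_2^2$.

Conditional Cauchy–Schwarz and $r\le2$ now give $\|E_{-mn}(\widetilde M\Delta)\|_r\le\|\widetilde M\|_2\|\Delta\|_2$. Expand $M_n^2=(\widetilde M+\Delta)^2$, and use $\|\widetilde M\|_2\le\sigma\sqrt n+\|\Delta\|_2$. We obtain
$$V_n\le4\|\widetilde M\|_2\|\Delta\|_2+2\|\Delta\|_p^2\ll n^{3/2-\alpha_2}+n^{2-2\alpha_p}.$$
Both exponents are smaller than $2/p=1/r$, so $\Sigma_J$ is bounded. Proposition 5 therefore applies for every $t>2/p$. Together with Corollary 4, this proves Theorem 1. ∎

## 5. Stationary sequences: proof of Theorem 2

By Corollary 4, it remains only to check the hypothesis of Proposition 5. We take $m$ from (H3).

**Step 1: comparing $V_n$ with $W_n$.** Write $\widetilde E=E_{-mn}$. Since $M_n^2=S_n^2-2M_nR_n-R_n^2$,
$$V_n\le W_n+4\|\widetilde E(M_nR_n)\|_r+2\|R_n\|_p^2.\tag{11}$$
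Let $u=\lceil n^{1/4}\rceil$, with $n$ large enough that $3u\le n$. Put $\Pi'=E_{n-u}-E_u$ and
$$R'=\Pi'R_n=-\sum_{j\notin(0,n]}\Pi'X_j .$$
By stationarity, $\|\Pi'X_j\|_2=\|\Pi_{n-2u}X_{j-u}\|_2$. Lemma 3, with $n-2u$ in place of $n$, therefore gives
$$\sqrt n\,\|R'\|_2\ll b_n:=\sum_{k\ge n^{1/4}}\frac{n}{\sqrt{n+k}}\,a_2(k).$$

For $i\ge0$ we have $\widetilde E\big((E_iM_n)R_n\big)=\widetilde E(M_nE_iR_n)$. Hence
$$\widetilde E(M_nR_n)=\widetilde E\big((M_n-\Pi'M_n)R_n\big)+\widetilde E(M_nR').$$
The variable $M_n-\Pi'M_n$ is a sum of $2u$ of the $D_i$. By (6) and $p\le4$, the first term therefore has $L^r$ norm at most
$$2u\|D_1\|_p\|R_n\|_p\ll n^{1/r-\varepsilon}.$$
For the second term, conditional Cauchy–Schwarz gives
$$|\widetilde E(M_nR')|\le\Big(\sigma\sqrt n+|\widetilde E(M_n^2)-n\sigma^2|^{1/2}\Big)\big(\widetilde E(R'^2)\big)^{1/2}.$$
Since $r\le2$ and $\|R'\|_p\le2\|R_n\|_p$, its $L^r$ norm is at most $\sigma\sqrt n\|R'\|_2+2V_n^{1/2}\|R_n\|_p$.

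Insert these bounds in (11), and use $8V_n^{1/2}\|R_n\|_p\le\frac12V_n+32\|R_n\|_p^2$. This gives
$$V_n\ll W_n+n^{1/r-\varepsilon}+b_n.\tag{12}$$
The first two terms on the right are admissible.

**Step 2: $b_n$ is admissible.** Put
$$y_k=k^{3/2-1/r}a_2(k),\qquad \kappa(v)=\min\big(v^{1/r-1/2},\,v^{1/r-1}\big),\qquad w_n=\Lambda_n^{r-1}(\log n)^{-\gamma}.$$
Then
$$n^{-1/r}b_n\le\sum_{k\ge n^{1/4}}\frac{\kappa(k/n)}k\,y_k .$$
For $n,k\ge2$ we have
$$\sum_{k\ge1}\frac{\kappa(k/n)}k\ll\Lambda_n,\qquad \sum_{2\le n\le k^4}\frac{\kappa(k/n)}n\,w_n\ll\Lambda_kw_k .$$
Both bounds follow by splitting the sum at $k=n$. The exponent $1/r-1$ is negative. The exponent $1/r-1/2$ is positive unless $p=4$, when it is zero and produces the logarithm. In the second sum, $w_n$ is a power of $\log n$, so it is comparable to $w_k$ for $k\le n\le k^4$.

Hölder's inequality and these two bounds give
$$\sum_{n\ge2}\frac{b_n^r}{n^2(\log n)^\gamma}\ll\sum_{n\ge2}\frac{w_n}n\sum_{k\ge n^{1/4}}\frac{\kappa(k/n)}k\,y_k^r\ll\sum_{k\ge2}\frac{(\Lambda_ky_k)^r}{k(\log k)^\gamma}.$$
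The last series is exactly the one in (H2). So $b_n$ is admissible, and by (12) so is $V_n$.

**Step 3: passing to dyadic indices.** The formula $V_n=\|E_{-mn}H_n\|_r$ and stationarity give $V_N\le V_n+V_{N-n}$ for $1\le n\le N$, where $V_0=0$. Taking $r$th powers and averaging over $n$, we get
$$V_N^r\ll\frac1N\sum_{n\le N}V_n^r .$$
By Hardy's inequality with $\lambda=tr>1$,
$$\sum_{J\ge1}J^{-tr}\Sigma_J^r\ll\sum_{j\ge1}\frac{V_{2^j}^r}{2^jj^{\gamma}}\ll\sum_{j\ge1}\frac1{4^jj^\gamma}\sum_{n\le2^j}V_n^r\ll V_1^r+\sum_{n\ge2}\frac{V_n^r}{n^2(\log n)^\gamma}<\infty .$$
Proposition 5 now gives (1). ∎
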